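\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\S{\Sigma}
\def\O{\Omega}
\def\p{\partial}
\def\g{\gamma}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\D{\mathcal D}

\begin{document}

\title{Wente's theorem for anisotropic drops and bridges under gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider embedded anisotropic capillary hypersurfaces in a half-space or a slab whose anisotropic mean curvature is a function of the height. We show that their horizontal sections are homothetic about a common axis whenever the Wulff shape has this property. No stability, topological restriction or reflection symmetry is assumed. In particular, a sessile drop in equilibrium under gravity is convex and is determined by its volume. This carries Wente's symmetry theorem to the anisotropic case and extends Baer's theorem from minimizers to all equilibria. The moving plane method is replaced by a new Heintze-Karcher inequality along horizontal rays.
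\end{abstract}

\maketitle

\section{Introduction}

The shape of a drop or a crystal on a table is decided by surface tension, wetting and gravity. Let $n\ge2$. We write points of $\R^{n+1}$ as $(x,z)\in\R^n\times\R$, let $E=(0,1)$, and denote by $v'$ the horizontal part of a vector $v\in\R^{n+1}$. A drop $\O\subset\{z>0\}$ with free surface $\S$ and outward unit normal $\nu$ has the energy
\[
\mathcal E(\S)=\int_\S F(\nu)\,dA+\omega_0|\p\O\cap\{z=0\}|+g\int_\O z ,
\]
where $F$ is positive, convex and $1$-homogeneous. Let $\Phi=DF$ be the Cahn-Hoffman map and $H^F={\rm div}_\S\Phi(\nu)$ the anisotropic mean curvature. The equilibria under a volume constraint satisfy, for some $\lambda\in\R$,
\begin{equation}\label{EL}
H^F=\lambda-gz\ \text{ on }\S,\qquad \<\Phi(\nu),-E\>=\omega_0\ \text{ on }\p\S .
\end{equation}

In the isotropic case the embedded equilibria are completely understood. Using Alexandrov's moving planes \cite{Al}, Wente \cite{We} proved that they are axially symmetric. His argument allows the mean curvature to be any smooth function of the height, and so applies to sessile drops, pendent drops and bridges between parallel plates. Finn \cite{Fi} proved that the symmetric sessile drop of given volume is unique.

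In the anisotropic case reflections are not available, and the known results are of two kinds. When $g=0$ one can use the integral method of Ros and Montiel-Ros \cite{Ro,MR}. In this way He-Li-Ma-Ge \cite{HLMG} showed that closed embedded equilibria are Wulff shapes, and Jia-Wang-Xia-Zhang \cite{JWXZ} showed that those in the half-space are truncated Wulff shapes; see \cite{MMY} for wedges. The Heintze-Karcher inequalities behind these results are sharp only on pieces of Wulff shapes, so they cannot detect a heavy drop or a Delaunay bridge. When $g>0$ one can use symmetrization, but only for minimizers. Following Gonzalez \cite{Go}, Baer \cite{Ba} proved their existence, symmetry, convexity and uniqueness for surface tensions of the form
\begin{equation}\label{product}
F(\xi,\eta)=G(f(\xi),\eta),\qquad (\xi,\eta)\in\R^n\times\R .
\end{equation}
For the same class Koiso-Palmer \cite{KP1,KP2} constructed anisotropic Delaunay surfaces and studied bridges with wetting and line tension. As far as we know, Wente's theorem itself was available only when $f$ is Euclidean, where reflection still works.

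In this paper we prove Wente's theorem for the class \eqref{product}. We call a positive $1$-homogeneous function \emph{elliptic} if it is $C^2$ away from $0$ and its Hessian at each $\xi\neq0$ is positive definite on $\xi^\perp$. \emph{Throughout, $F$ is given by \eqref{product}, where $f$ is elliptic on $\R^n$, $G$ is elliptic on $\R^2$, and $G(-\rho,\eta)=G(\rho,\eta)$.} We do not assume that $f$ is even. Let
\[
f^o(x)=\sup_{\xi\ne0}\frac{\<x,\xi\>}{f(\xi)},\qquad K=\{f^o<1\}\subset\R^n .
\]
The horizontal sections of the Wulff shape of $F$ are dilates of $\p K$.

Let $I$ be $(0,\infty)$, $(0,L)$ or $\R$. The \emph{walls} are the hyperplanes $\{z=z_0\}$ with $z_0\in\p I$. A \emph{drop} is a connected open set $\O\subset\R^n\times I$, bounded in the variable $x$, with the following properties.
\begin{itemize}
\item The closure $\S$ of $\p\O\cap(\R^n\times I)$ is a properly embedded $C^1$ hypersurface with $\O$ on one side. Its boundary lies on the walls, which it meets transversely.
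\item $\S$ is $C^2$, up to the boundary, near every point where $\nu\ne\pm E$.
\end{itemize}
We write $\S^*=\{p\in\S\setminus\p\S:\nu(p)\ne\pm E\}$. One cannot ask for $C^2$ regularity on all of $\S$, since the Wulff shape itself is in general not $C^2$ at its poles. A drop \emph{has anisotropic mean curvature $h(z)$} if
\begin{equation}\label{weak}
\int_\S F(\nu)\,{\rm div}X-\<\nu,DX\,\Phi(\nu)\>\,dA=\int_\S h\<X,\nu\>\,dA
\end{equation}
for all $X\in C^1_c(\R^n\times I;\R^{n+1})$. Then $H^F=h$ on $\S^*$. The first equation in \eqref{EL} is understood in this sense. We call $\O$ \emph{Wulff symmetric} if there are $c\in\R^n$, an open interval $J$ and a positive $R\in C^2(J)$ such that
\begin{equation}\label{sym}
\O=\{(x,z):z\in J,\ f^o(x-c)<R(z)\}.
\end{equation}

Our first result classifies sessile drops.

\begin{theorem}\label{T1}
Let $g>0$ and $\omega_0\in(-F(E),F(-E))$. Every bounded drop in $\{z>0\}$ satisfying \eqref{EL} is convex and Wulff symmetric. Two such drops with the same volume differ by a horizontal translation.
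\end{theorem}

Baer's minimizer solves \eqref{EL} \cite[Theorem 3.11]{Ba}. Hence every equilibrium drop is the global minimizer for its volume.

Theorem \ref{T1} is derived from the following general symmetry theorem. Here $\S_z\subset\R^n$ is the section of $\S$ at height $z$, $H^f$ is its anisotropic mean curvature with respect to $f$, and $N=\pm E$ is the normal of a wall pointing out of $\R^n\times I$.

\begin{theorem}\label{T2}
Let $h:\bar I\to\R$ be locally Lipschitz and let $\O$ be a drop with anisotropic mean curvature $h(z)$. Then $\O$ is Wulff symmetric in each of the following cases.
\begin{enumerate}
\item[(i)] $\O$ is bounded, and on each wall $\{z=z_0\}$ met by $\S$ one of the following holds:
\begin{enumerate}
\item[(a)] $\<\Phi(\nu),N\>=\omega+\beta H^f$ along $\S_{z_0}$, with constants $\omega\in\R$, $\beta\ge0$;
\item[(b)] $\S_{z_0}=R_0\,\p K$ for some $R_0>0$.
\end{enumerate}
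\item[(ii)] $I=\R$, and $\O$ and $h$ are periodic in $z$ with a common period.
\item[(iii)] $I=\R$, and there are heights $z_j^\pm\to\pm\infty$ at which $\S$ has no horizontal tangent plane, such that the sections $\S_{z_j^\pm}$ have bounded area and the oscillation of $\<\Phi(\nu),E\>$ over them tends to $0$.
\end{enumerate}
\end{theorem}

The constants in (i) may differ on the two walls. Condition (a) is Young's law with line tension $\beta$, and (b) describes a pinned contact line. Thus (i) covers sessile drops, pendent drops and bridges in any potential depending on the height. For constant $h$ the Wulff symmetric solutions are, when $n=2$, the anisotropic Delaunay surfaces of \cite{KP1}. So these are the only embedded capillary bridges and the only vertically periodic, cylindrically bounded examples. By (iii) they are also the only embedded surfaces with two ends that are $C^1$-asymptotic to vertical anisotropic unduloids.

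\begin{remark}\normalfont
The form \eqref{product} is necessary for the conclusion. The body bounded by the Wulff shape is a drop of constant anisotropic mean curvature. If its sections are $r(t)K$, then its support function is $\sup_t\,(r(t)f(\xi)+t\eta)$, which has the form \eqref{product}. We make no claim about the shape of heavy drops for other $F$.
\end{remark}

The proof compares an inequality with an identity. Both involve the function
\[
\Theta(\nu)=F(\nu)-\frac1n\<\Phi(\nu)',\nu'\>.
\]
The inequality is of Heintze-Karcher type.

\begin{theorem}\label{T3}
Let $\O\subset\{z>0\}$ be a bounded drop and let $h$ be continuous on $[0,\infty)$. Suppose that $H^F\ge h(z)$ on $\S^*$ and $\<\Phi(\nu),-E\>\le\omega_0$ on $\p\S$. Then
\begin{equation}\label{HK}
\int_\O h\le\int_\S\Theta(\nu)\,dA+\omega_0|\p\O\cap\{z=0\}|.
\end{equation}
If equality holds, then $H^F=h$ on $\S^*$, and each component of $\S^*$ has the form $\{z\in J,\ f^o(x-c)=R(z)\}$.
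\end{theorem}

No sign is required of $h$ or of the curvature of the sections. The identity is of Minkowski type.

\begin{theorem}\label{T4}
Let $\O\subset\{z>0\}$ be a bounded drop with continuous anisotropic mean curvature $h(z)$ and $\<\Phi(\nu),-E\>=\omega_0$ on $\p\S$. Then equality holds in \eqref{HK}.
\end{theorem}

To prove Theorem \ref{T3} we sweep out each horizontal section of $\O$ by the $f$-normal rays of its boundary, as in \cite{HK,MR,HLMG}. These rays stay at one height, so $h$ is constant along them, but they control only the horizontal part of $H^F$. The new point is Proposition \ref{vertical}. If the vertical component of $\Phi(\nu)$ is extended to $\O$ as a constant along the rays, then its $z$-derivative dominates the remaining part of $H^F$. This persists across the cut locus and across the heights at which the sections change topology. For a recent level set argument giving Wulff symmetry of entire solutions of an anisotropic equation, see \cite{DC}.

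Section \ref{S2} introduces the horizontal distance function. Section \ref{S3} contains the proofs of Theorems \ref{T4} and \ref{T3}, and Section \ref{S4} those of Theorems \ref{T2} and \ref{T1}.

\section{Preliminaries}\label{S2}

Let $\psi=Df$. It sends an outer normal of $\p K$ to its base point, and $\<\psi(\xi),\xi\>=f(\xi)$. For a $C^2$ hypersurface in $\R^n$ with unit normal $\bar\nu$, the eigenvalues $\kappa_1,\dots,\kappa_{n-1}$ of $d(\psi(\bar\nu))$ are real, and $H^f=\sum\kappa_i$. The boundary of a bounded $C^2$ domain $A\subset\R^n$ satisfies the Minkowski formula \cite{HL}
\begin{equation}\label{mink0}
\int_{\p A}H^f\<x,\bar\nu\>\,dS=(n-1)\int_{\p A}f(\bar\nu)\,dS .
\end{equation}

Along $\S$ we have
\[
\Phi(\nu)=(r\psi(\nu'),t),\qquad F(\nu)=rf(\nu')+t\nu_{n+1},
\]
where $r$ and $t$ are the partial derivatives $G_\rho$ and $G_\eta$ at $(f(\nu'),\nu_{n+1})$. Both are continuous on $\S$, and $r=0$ exactly where $\nu=\pm E$. Consequently
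\begin{equation}\label{theta}
\Theta(\nu)=\frac{n-1}n\,rf(\nu')+t\nu_{n+1}.
\end{equation}
On $\S^*$ we set
\[
(\xi,\eta)=\frac{\nu}{f(\nu')},\qquad \bar\nu=\frac{\nu'}{|\nu'|},\qquad \psi=\psi(\nu'),\qquad T=(-\eta\psi,1).
\]
The field $T$ is tangent to $\S$. With $\g(\eta)=G(1,\eta)$ we have $\g''>0$ and
\[
t=\g'(\eta),\qquad r=\g-\eta\g'>0,\qquad dr=-\eta\,dt .
\]
As $\eta$ runs through $\R$, $t$ increases from $t_-=-F(-E)$ to $t_+=F(E)$. The values $t_\pm$ are taken where $\nu=\pm E$. So $r$ is a continuous function of $t\in[t_-,t_+]$ vanishing at the endpoints. For $\pm\eta>0$ we have $r=G_\rho(1/|\eta|,\pm1)$, and $G_{\rho\rho}(0,\pm1)>0$. Hence for large $|\eta|$
\begin{equation}\label{pole}
1/|\eta|=\phi_\pm(r),\qquad\text{where $\phi_\pm$ is $C^1$ near $0$ and }\phi_\pm(0)=0 .
\end{equation}

\begin{lemma}\label{split}
On $\S^*$ it holds that
\begin{equation}\label{H}
H^F=rH^f+\g''(\eta)\,d\eta(T).
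\end{equation}
Moreover, $b=d\xi(T)$ satisfies $\<b,\psi\>=0$ and $d\eta(w,0)=\<b,w\>$ for every $w$ tangent to $\S_z$.
\end{lemma}

\begin{proof}
From $dr=-\eta\,dt$ we get $d\Phi=r(d\psi,0)+T\,dt$, and $d\psi$ takes values in the tangent space of $\S_z$. Taking the trace in a basis consisting of $T$ and of vectors tangent to $\S_z$ gives \eqref{H}. Since $f(\xi)=1$, we have $\<d\xi,\psi\>=0$. The last assertion is then the symmetry $\<d(\xi,\eta)(w,0),T\>=\<d(\xi,\eta)(T),(w,0)\>$ of the second fundamental form.
\end{proof}

On a hypersurface $f^o(x-c)=R(z)$ we have $\eta=-R'$, and $H^F=h$ becomes
\begin{equation}\label{ode}
t'+(n-1)\frac rR=h .
\end{equation}
This implies
\begin{equation}\label{ode2}
(R^{n-1}r)'=hR^{n-1}R' .
\end{equation}

Now let $\O$ be a drop, with horizontal sections $\O_z$ and vertical sections $\O^x$. Its \emph{horizontal distance function} is
\[
d(x,z)=\min\{f^o(\bar x-x):(\bar x,z)\notin\O\}.
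\]
It is bounded, lower semicontinuous, Lipschitz in $x$, and positive exactly on $\O$. It may be discontinuous in $z$. For $y=(x,z)\in\O$, a point $(\bar x,z)\in\S$ attaining the minimum is called a \emph{foot} of $y$. If $y_j\to y$ and $d(y_j)\to d(y)$, then every limit of feet of $y_j$ is a foot of $y$.

\begin{lemma}\label{feet}
Let $p$ be a foot of $y=(x,z)\in\O$.
\begin{enumerate}
\item[(i)] If $p\in\S^*$, then $p=y+d(y)(\psi,0)$, $\kappa_i\le1/d(y)$, and
\[
d(x,z+\sigma)\le d(y)-\eta\sigma-\tfrac12d\eta(T)\sigma^2+o(\sigma^2),
\]
with all geometric quantities taken at $p$.
\item[(ii)] If $\nu(p)=\pm E$, then $(d(x,z\pm\sigma)-d(y))/\sigma\to-\infty$ as $\sigma\downarrow0$.
\item[(iii)] Almost every $y\in\O$ has exactly one foot $\pi(y)$, and $\pi(y)\in\S^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=(x+d(y)a,z)$ with $a\in\p K$.

(i) The body $x+d(y)K\subset\O_z$ touches $\S_z$ at $p$. This gives $a=\psi(p)$ and the curvature bound. By the implicit function theorem there is a $C^2$ function $\delta$ with $\delta(0)=0$ and $p+(\delta(\sigma)a,\sigma)\in\S$. Then $d(x,z+\sigma)\le d(y)+\delta(\sigma)$. Along this curve $\delta'=-\eta/\<\xi,a\>$, so its initial velocity is $T$. Since $\<b,\psi\>=0$, we get $\delta''(0)=-d\eta(T)$.

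(ii) For each $M>0$ and all small $\sigma>0$, the point $p+\sigma(-Ma,\pm1)$ lies outside $\O$. Hence $d(x,z\pm\sigma)\le d(y)-M\sigma$.

(iii) If $d(\cdot,z)$ is differentiable at $x$, then $D_xd=-Df^o(a)$, which determines $a$. This proves uniqueness almost everywhere. For any real function of one variable, the set of points where a one-sided derivative exists and is infinite has measure zero \cite[Chapter IX, \S4]{Sa}. So by (ii), the Borel set of points with a foot outside $\S^*$ meets every vertical line in a null set.
\end{proof}

For $p\in\S^*$ define
\[
\tau(p)=\sup\{s\ge0:d(p-s(\psi,0))=s\},\qquad \mu(p)=\int_0^{\tau(p)}\prod_{i=1}^{n-1}(1-s\kappa_i)\,ds .
\]
The next lemma is the classical Heintze-Karcher argument, applied in each section.

\begin{lemma}\label{rays}
For every Borel function $\varphi\ge0$ on $\S^*$,
\begin{equation}\label{area}
\int_\O\varphi\circ\pi=\int_{\S^*}\varphi\,\mu f(\nu')\,dA .
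\end{equation}
Moreover $H^f\mu\le\frac{n-1}n$, with equality only if $\kappa_1=\dots=\kappa_{n-1}=1/\tau$.
\end{lemma}

\begin{proof}
Let $p=(\bar x,z)$. The strictly convex bodies $\bar x-s\psi+sK$ increase with $s$, and their boundaries meet only at $\bar x$. So $p$ is the only foot of $p-s(\psi,0)$ for $0<s<\tau(p)$. For fixed $z$, the $C^1$ map $(\bar x,s)\mapsto\bar x-s\psi$ is therefore injective on $\{0<s<\tau\}$, with Jacobian $f(\bar\nu)\prod(1-s\kappa_i)$. Its image contains every point of $\O_z$ with a foot in $\S^*$, except for the null set corresponding to $s=\tau$. Thus for almost every $z$, and for every $z$ at which $\S$ has no horizontal tangent plane,
\begin{equation}\label{area2}
\int_{\O_z}\varphi\circ\pi\,dx=\int_{\S_z\cap\S^*}\varphi\,\mu f(\bar\nu)\,dS .
\end{equation}
The coarea formula gives \eqref{area}.

For the inequality we may assume $H^f>0$ and $\tau>0$. Then $\tau\le1/\max\kappa_i\le(n-1)/H^f$, and the AM-GM inequality yields
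\[
\mu\le\int_0^{(n-1)/H^f}\Big(1-\frac{sH^f}{n-1}\Big)^{n-1}ds=\frac{n-1}{nH^f}.
\]
Equality forces $\tau=(n-1)/H^f=1/\max\kappa_i$.
\end{proof}

\section{Minkowski type formula and Heintze-Karcher type inequality}\label{S3}

\subsection{Minkowski type formula}

\begin{proposition}\label{mink}
Let $\O$ be a drop with continuous anisotropic mean curvature $h(z)$. For every $\zeta\in C_c^1(I)$,
\begin{equation}\label{minkloc}
\int_\O\zeta h=\int_\S\zeta\,\Theta(\nu)\,dA-\frac1n\int_\S\zeta'\,t\,\<x,\nu'\>\,dA .
\end{equation}
\end{proposition}

\begin{proof}
Use $X=\zeta(z)(x,0)$ in \eqref{weak}, which is allowed because $\O$ is bounded in $x$. The integrand on the left is $n\zeta F-\zeta rf(\nu')-\zeta't\<x,\nu'\>$. The right side equals $n\int_\O\zeta h$ by the divergence theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\zeta$ increase from $0$ to $1$ on $(0,\delta)$ and equal $1$ on the rest of the range of heights of $\S$. By transversality and the coarea formula, the last term of \eqref{minkloc} tends, as $\delta\to0$, to
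\[
-\frac1n\int_{\p\S}t\<x,\bar\nu\>\,dS=\omega_0|\p\O\cap\{z=0\}|. \qedhere
\]
\end{proof}

\subsection{Heintze-Karcher type inequality}

In this subsection $\O$ is a drop, $h$ is continuous, and $H^F\ge h(z)$ on $\S^*$. Almost everywhere in $\O$ we define
\[
Y=t\circ\pi\in[t_-,t_+],\qquad q=h-(rH^f)\circ\pi .
\]
By Lemma \ref{feet}(i), $q$ is locally bounded below. By Lemma \ref{rays}, its negative part is integrable over $\O\cap\{z\in Z\}$ for every compact $Z\subset I$.

The following proposition is the key step. It is proved by inf-convolution, a standard tool for viscosity solutions \cite{CIL}. Here it has the extra advantage of selecting only feet in $\S^*$.

\begin{proposition}\label{vertical}
For almost every $x$, the function $q(x,\cdot)$ is locally integrable on $\O^x$ and
\[
\p_zY(x,\cdot)\ge q(x,\cdot)
\]
in the sense of distributions on $\O^x$.
\end{proposition}

\begin{proof}
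Fix $x$ such that Lemma \ref{feet}(iii) applies to $(x,z)$ for almost every $z\in\O^x$. Put $u=d(x,\cdot)$ and
\[
u_\e(z)=\min_{\hat z\in\R}\Big\{u(\hat z)+\frac{(z-\hat z)^2}{2\e}\Big\},\qquad Y_\e=\g'(-u_\e').
\]
The function $u_\e$ is Lipschitz and $u_\e-z^2/2\e$ is concave. So $u_\e$ is twice differentiable almost everywhere, and $Y_\e+C_\e z$ is nondecreasing for some $C_\e$. Hence the distributional derivative of $Y_\e$ is at least its pointwise derivative $Y_\e'$.

Let $Z\subset\O^x$ be compact, let $z\in Z$ be a point where $u_\e$ is twice differentiable, and let $\hat z$ attain the minimum. Then $|z-\hat z|\le C\sqrt\e$. For small $\e$ the point $\hat z$ thus lies in a fixed compact subset of $\O^x$, on which $u\ge c_0>0$. By the definition of $u_\e$,
\begin{equation}\label{jet}
u(\hat z+\sigma)\ge u(\hat z)+u_\e(z+\sigma)-u_\e(z)\quad\text{for all }\sigma .
\end{equation}
Let $p_\e$ be any foot of $(x,\hat z)$. By \eqref{jet} and Lemma \ref{feet}(ii), $p_\e\in\S^*$. Comparing \eqref{jet} with Lemma \ref{feet}(i) gives
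\[
-u_\e'(z)=\eta(p_\e),\qquad -u_\e''(z)\ge d\eta(T)(p_\e).
\]
Therefore $Y_\e(z)=t(p_\e)$, and by \eqref{H}
\begin{equation}\label{Yeps}
Y_\e'(z)\ge(H^F-rH^f)(p_\e)\ge h(\hat z)-(rH^f)(p_\e).
\end{equation}
Since $H^f(p_\e)\le(n-1)/c_0$, the right side is bounded below uniformly in $z\in Z$ and $\e$.

Let $\e\to0$ along a sequence. We have $\hat z\to z$ and $u(\hat z)\le u(z)$, so $u(\hat z)\to u(z)$ by lower semicontinuity. Hence $p_\e\to\pi(x,z)\in\S^*$ for almost every $z$. At such $z$, $Y_\e(z)\to Y(x,z)$ and the right side of \eqref{Yeps} tends to $q(x,z)$. For $0\le\varphi\in C_c^1(\O^x)$, Fatou's lemma and bounded convergence now give
\[
\int q\varphi\,dz\le\liminf\int Y_\e'\varphi\,dz\le-\lim\int Y_\e\varphi'\,dz=-\int Y\varphi'\,dz. \qedhere
\]
\end{proof}

By Fubini's theorem, $q\in L^1_{\rm loc}(\O)$ and $m=\p_zY-q$ is a nonnegative Radon measure on $\O$. For $\zeta=\zeta(z)\ge0$ we define the deficit
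\[
\D(\zeta)=\int_\O\zeta\,dm+\int_{\S^*}\zeta\Big(\frac{n-1}n-H^f\mu\Big)rf(\nu')\,dA .
\]
Both terms are nonnegative.

\begin{proposition}\label{HKloc}
For every $0\le\zeta\in C^1_c(I)$,
\begin{equation}\label{HKl}
\int_\O\zeta h+\D(\zeta)\le\int_\S\zeta\,\Theta(\nu)\,dA-\int_\O\zeta'\,Y .
\end{equation}
\end{proposition}

\begin{proof}
For almost every $x$ the vertical line over $x$ is transverse to $\S$. So only finitely many component intervals of $\O^x$ meet the support of $\zeta$.

Let $p\in\S^*$ be an endpoint of such an interval. As $y\to p$ we have $d(y)\to0$, so $\pi(y)\to p$ and $Y\to t(p)$. If an upper endpoint $p$ is not in $\S^*$, then $t(p)=t_+\ge Y$. If a lower endpoint is not in $\S^*$, then $t(p)=t_-\le Y$.

Let $0\le\varphi\le\zeta$ with $\varphi\in C^1_c(\O)$. We integrate the nonnegative measure $\p_zY(x,\cdot)-q(x,\cdot)$ against $\zeta$ on each interval, and use these endpoint inequalities. This gives
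\[
\int_{\O^x}(-Y\p_z\varphi-q\varphi)\,dz+\int_{\O^x}\zeta q\,dz\le\sum_{p}\zeta\,t\,{\rm sgn}(\nu_{n+1})-\int_{\O^x}\zeta'Y\,dz,
\]
where the sum is over the points of $\S$ on the line. Integrating in $x$ by the area formula and taking the supremum over $\varphi$, we obtain
\[
\int_\O\zeta\,dm+\int_\O\zeta q\le\int_\S\zeta\,t\,\nu_{n+1}\,dA-\int_\O\zeta'Y .
\]
By \eqref{area}, $\int_\O\zeta q=\int_\O\zeta h-\int_{\S^*}\zeta rH^f\mu f(\nu')\,dA$. Adding $\frac{n-1}n\int_\S\zeta rf(\nu')\,dA$ to both sides and using \eqref{theta} gives \eqref{HKl}.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that $\D(1)=0$. Then $H^F=h$ on $\S^*$, and every component of $\S^*$ has the form
\[
\Gamma=\{z\in J,\ f^o(x-c)=R(z)\},
\]
where $J$ is an open interval and $R\in C^2(J)$ is positive. Moreover $\O_\Gamma=\{z\in J,\ f^o(x-c)<R(z)\}$ is contained in $\O$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{$H^F=h$, and $\eta$ is locally constant along the sections.}

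Fix $p_0\in\S^*$. The map $(p,s)\mapsto p-s(\psi,0)$ is a $C^1$ diffeomorphism near $(p_0,0)$, and the feet of points near $p_0$ are near $p_0$. So $\pi$ and $d$ are $C^1$ near $p_0$, up to $\S$.

For fixed $x$ write $p(z)=\pi(x,z)$ and $s=d(x,z)$. Differentiating $p=(x+s\psi(p),z)$ and using that $\dot p$ is tangent to $\S$, we find
\[
\dot p=T+s\,(d\psi(\dot p),0)=T+s\,(D^2f(\xi)b,0)+O(s^2).
\]
By Lemma \ref{split},
\[
\p_zY-q=(H^F-h)(p)+s\,\g''(\eta)\<b,D^2f(\xi)b\>+O(s^2).
\]
The left side is continuous near $p_0$, and it vanishes because $m=0$. Letting $s\to0$ along a ray gives $H^F=h$ and $D^2f(\xi)b=0$. So $b$ is a multiple of $\xi$, and $\<b,\psi\>=0$ gives $b=0$. By Lemma \ref{split}, $\eta$ is locally constant along $\S_z$.

\textbf{Step 2.} \emph{The sections are locally dilates of $\p K$.}

By Lemma \ref{rays}, $\kappa_1=\dots=\kappa_{n-1}=1/\tau$ almost everywhere on $\S^*$, and $\tau$ is bounded. By continuity, at every $p=(\bar x,z)\in\S^*$ all $\kappa_i$ have a common value $1/R(p)>0$, and
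\begin{equation}\label{inside}
(\bar x-R\psi+RK)\times\{z\}\subset\overline\O .
\end{equation}
Thus $(\bar\nu,z)$ are local coordinates on $\S^*$, and the sections are locally strictly convex. Let $\ell(\theta,z)=\<\bar x,\theta\>$ be their local support function, where $\bar x$ is the point of $\S_z$ with normal direction $\theta$. Then
\[
D_\theta\ell=\bar x,\qquad D^2_\theta\ell=R\,D^2f,\qquad \p_z\ell=-\eta f(\theta).
\]

Fix $z$ and a short closed great circle arc $\theta(\alpha)$, parametrized by arc length. Let $\alpha_0$ be a maximum point of $R$ on the arc, and let $c_0=\bar x-R\psi$ at that point. Set
\[
k(\alpha)=\ell(\theta(\alpha),z)-\<c_0,\theta(\alpha)\>-R(\alpha_0)f(\theta(\alpha)).
\]
By \eqref{inside}, $k\ge0$. On the other hand $k(\alpha_0)=k'(\alpha_0)=0$ and
\[
k''+k=(R(\alpha)-R(\alpha_0))\,D^2f(\theta)(\theta',\theta')\le0 .
\]
On a short arc this implies $k\le0$. Hence $k\equiv0$ and $R$ is constant on the arc. It follows that locally $\ell(\theta,z)=\<c(z),\theta\>+R(z)f(\theta)$.

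\textbf{Step 3.} \emph{Conclusion.}

By Step 1, $\p_z\ell=-\eta(z)f(\theta)$. As $f$ is not linear on any open set, $c(z)$ is constant and $R'=-\eta$. So on a component $\Gamma$ of $\S^*$ the center $c$ is constant, and $\Gamma$ is locally given by $f^o(x-c)=R(z)$ with $R\in C^2$.

Let $p\in\Gamma$, and consider the points of $(c+R(p)\p K)\times\{z\}$ which lie in $\Gamma$ and have $\eta=\eta(p)$. They form a relatively open set by the local description. They also form a closed set, since their normals stay away from $\pm E$. As $\p K$ is connected, the whole of $(c+R(p)\p K)\times\{z\}$ lies in $\Gamma$.

The image of $\Gamma$ in the $(R,z)$-plane is therefore a connected curve which is locally a graph over $z$. Hence it is a graph over an open interval $J$. Finally, the open set $\O_\Gamma$ lies in $\overline\O$ by \eqref{inside}, and so in $\O$.
\end{proof}

We also need the behavior of $Y$ at a wall. By transversality the sections $\S_z$ converge in $C^1$ to the boundary of the wetted region $A$, which is a $C^2$ domain. We define $\pi$, $\mu$ and $Y$ in $A$ in the same way as in the other sections, and \eqref{area2} holds there. If $x\in A$ has a unique foot, then the feet of $(x,z)$ converge to it as $z$ approaches the wall. By bounded convergence, $z\mapsto\int_{\O_z}Y\,dx$ is continuous up to the wall. For the same reason it is continuous near any height at which $\S$ has no horizontal tangent plane.

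\begin{proof}[Proof of Theorem \ref{T3}]
Use in \eqref{HKl} the cut-off functions from the proof of Theorem \ref{T4}. The last term tends to $-\int_AY\,dx$, which is at most $\omega_0|A|$ because $-t\le\omega_0$ on $\p\S$. Hence
\[
\int_\O h+\D(1)\le\int_\S\Theta(\nu)\,dA+\omega_0|A| .
\]
This proves \eqref{HK}. The equality case follows from Proposition \ref{rigid}.
\end{proof}

\section{Wente type theorem}\label{S4}

Proposition \ref{rigid} describes the components of $\S^*$ one at a time. We first show that, for a solution, there is only one.

\begin{proposition}\label{global}
Let $\O$ be a drop with locally Lipschitz anisotropic mean curvature $h(z)$, and suppose that $\D(1)=0$. Then $\O$ is Wulff symmetric. At each endpoint of $J$ that lies in $I$, we have $R\to0$ and $|R'|\to\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{feet}(iii), $\S^*$ is not empty. Let $\Gamma$ be one of its components, and translate so that $c=0$.

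Let $e\in I$ be an endpoint of $J$. Then $|\eta|\to\infty$ as $z\to e$, for otherwise $\Gamma$ would have a limit point in $\S^*$ at height $e$. So $R$ is monotone near $e$ and has a limit $R_0$. Also $r\to0$, and $t$ tends to $t_+$ or $t_-$. We claim that $R_0=0$. Suppose instead that $R_0>0$.

\textbf{Case 1.} $h(e)=0$.

Regard $z$ and $r$ as functions of $R$ near $R_0$. By \eqref{pole}, \eqref{ode2} and the Lipschitz bound on $h$,
\[
\Big|\frac{dz}{dR}\Big|\le Cr,\qquad \Big|\frac{d(R^{n-1}r)}{dR}\Big|\le C|z-e| .
\]
Both $r$ and $z-e$ tend to $0$ as $R\to R_0$. Gronwall's inequality gives $r\equiv0$ near $R_0$, a contradiction.

\textbf{Case 2.} $h(e)\ne0$.

The flat disk $R_0K\times\{e\}$ lies in $\overline\O$. It does not lie in $\S$, since \eqref{weak} would then give $h(e)=0$. So there is a box $U\times(e-\delta,e+\delta)$ with closure in $\O$, where $U$ is a ball with $\overline U\subset R_0K$.

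We have $m=0$ and, by Proposition \ref{rigid}, $H^f>0$ on $\S^*$. Together with Lemma \ref{feet}(i), this shows that in the box
\begin{equation}\label{box}
\p_zY=q,\qquad |q-h|\le C\,r(Y).
\end{equation}
Hence for almost every $x\in U$, the function $Y(x,\cdot)$ has a Lipschitz representative on $(e-\delta,e+\delta)$, with values in $[t_-,t_+]$. For $z\in J$ close to $e$, the point $x$ lies in $R(z)K$, so the feet of $(x,z)$ are on $\Gamma$ and $Y(x,z)=t(z)$. Thus $Y(x,e)\in\{t_-,t_+\}$, and $r(Y(x,z))\to0$ as $z\to e$ from either side.

By \eqref{box} and $h(e)\neq0$, the function $Y(x,\cdot)$ is strictly monotone near $e$. It must then leave $[t_-,t_+]$, a contradiction.

The claim is proved. It shows that the boundary of $\O_\Gamma$ in $\R^n\times I$ consists of $\Gamma$ and at most two limit points of $\Gamma$. This boundary lies in $\S$, so $\O_\Gamma$ is open and closed in $\O$. Hence $\O=\O_\Gamma$.
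\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{global} it suffices to show that $\D(1)=0$. Subtracting \eqref{minkloc} from \eqref{HKl} gives
\begin{equation}\label{main}
\D(\zeta)\le\frac1n\int_\S\zeta'\,t\,\<x,\nu'\>\,dA-\int_\O\zeta'Y .
\end{equation}

In case (ii), let $L$ be the period and choose $\zeta$ with $\sum_{k\in\mathbb Z}\zeta(z+kL)=1$. The right side of \eqref{main} vanishes by periodicity. So $\D$ vanishes on $\zeta$ and on its translates by multiples of $L$, and $\D(1)=0$.

For the other cases, let $z$ be a height, possibly that of a wall, at which $\S$ has no horizontal tangent plane. Define
\[
Q(z)=\int_{\S_z}tV\,dS,\qquad V=\mu f(\bar\nu)-\frac1n\<x,\bar\nu\>.
\]
By \eqref{area2}, $Q(z)=\int_{\O_z}Y\,dx-\frac1n\int_{\S_z}t\<x,\bar\nu\>\,dS$, and $Q$ is continuous near such a height. Given two such heights $z^-<z^+$, let $\zeta$ approach the characteristic function of $(z^-,z^+)$ in \eqref{main}. We obtain
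\begin{equation}\label{Q}
\D(\mathbf 1_{(z^-,z^+)})\le Q(z^+)-Q(z^-),
\end{equation}
where $Q=0$ on empty sections. By \eqref{area2} and the divergence theorem,
\begin{equation}\label{V1}
\int_{\S_z}V\,dS=|\O_z|-|\O_z|=0 .
\end{equation}
By Lemma \ref{rays} and \eqref{mink0},
\begin{equation}\label{V2}
\int_{\S_z}H^fV\,dS\le0 .
\end{equation}

In case (i), take $z^\pm$ at the walls met by $\S$, and beyond $\S$ otherwise. Each wall contributes $\int\<\Phi(\nu),N\>V\,dS$ to the right side of \eqref{Q}. Under (a) this is nonpositive by \eqref{V1} and \eqref{V2}. Under (b) we have $\mu=R_0/n$ and $\<x,\bar\nu\>=R_0f(\bar\nu)$, so $V\equiv0$. Hence $\D(1)=0$.

In case (iii), the integrals $\int_{\S_z}|V|\,dS\le|\O_z|+C|\S_z|$ are bounded at the heights $z_j^\pm$. By \eqref{V1}, $|Q(z_j^\pm)|$ is at most a constant times the oscillation of $t$ over the section, which tends to $0$. Again \eqref{Q} gives $\D(1)=0$.
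\end{proof}

What remains is a study of the profile equation, in the spirit of \cite{Fi} and \cite{Ba}. We include a short proof, since the profile is not known in advance to be minimizing.

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T2}, $\O$ has the form \eqref{sym} with $J=(z_0,z_1)$. By Proposition \ref{global}, $R\to0$ and $t\to t_+$ as $z\to z_1$. Put $h=\lambda-gz$ and $v(z)=g\int_z^{z_1}R^n$.

By \eqref{ode2}, $(hR^n-nR^{n-1}r)'=-gR^n$. Therefore
\begin{equation}\label{flux}
h=\frac v{R^n}+\frac{nr}R .
\end{equation}
If $z_0>0$, then $R\to0$ at $z_0$, and \eqref{flux} gives $v(z_0)=0$, which is absurd. So $z_0=0$ and $t(0)=-\omega_0$. By \eqref{ode} and \eqref{flux},
\[
t'=h-(n-1)\frac rR=\frac v{R^n}+\frac rR>0 .
\]
Hence $R'=-\eta$ decreases, $R$ is concave, and $\O$ is convex.

Let $h_1=h(z_1)$, which is nonnegative by \eqref{flux}. Near the apex we use $R$ as the variable. By \eqref{ode2} and \eqref{pole},
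\begin{equation}\label{volterra}
r(R)=R^{1-n}\int_0^Rs^{n-1}h(s)\,ds,\qquad h(R)=h_1+g\int_0^R\phi_+(r(s))\,ds .
\end{equation}
By Gronwall's inequality this system has at most one solution near $R=0$. If $h_1=0$ the solution is $r\equiv0$, so in fact $h_1>0$. Thus $h_1$ determines the profile near the apex, and then by \eqref{ode} down to the level where $t=-\omega_0$. So $h_1$ determines $\O$ up to horizontal translation. It remains to show that $|\O|$ is strictly decreasing in $h_1$.

We use the variable $\sigma=t_+-t\in(0,\sigma_0]$, where $\sigma_0=t_++\omega_0$. The function $r=r(\sigma)$ is the same for all drops. Equation \eqref{flux} determines $R$ as a $C^1$ function of $(v,h,\sigma)$, strictly increasing in $v$ and strictly decreasing in $h$. The profile equation becomes
\begin{equation}\label{system}
\frac{dh}{d\sigma}=\frac g{h-(n-1)r/R},\qquad \frac{dv}{d\sigma}=\frac{gR^n}{v/R^n+r/R}.
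\end{equation}
By \eqref{volterra}, $r/R\to h_1/n$ as $\sigma\to0$, and so $v\sim g(n/h_1)^{n+1}\int_0^\sigma r^n$.

Consider a second drop, marked by tildes, with $\tilde h_1>h_1$. For small $\sigma$,
\begin{equation}\label{order}
h<\tilde h\quad\text{and}\quad v>\tilde v .
\end{equation}
Suppose that \eqref{order} fails for a first time at some $\sigma\le\sigma_0$. The two inequalities cannot become equalities together, by uniqueness for \eqref{system}. Hence $R>\tilde R$ at that point. If $v=\tilde v$ there, then \eqref{system} gives $dv/d\sigma>d\tilde v/d\sigma$. If $h=\tilde h$ there, it gives $dh/d\sigma<d\tilde h/d\sigma$. Either conclusion contradicts the validity of \eqref{order} for smaller $\sigma$.

So \eqref{order} holds at $\sigma_0$. Since $v(\sigma_0)=g|\O|/|K|$, we conclude that $|\O|>|\tilde\O|$.
\end{proof}

\end{document}
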